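\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf On the levels of co-edge-regular graphs\\ cospectral with clique extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ge and Koolen showed that, for a prime power $q$ dividing $s$, the $s$-clique extensions of infinitely many Latin Square graphs with smallest eigenvalue $-q-1$ are cospectral with co-edge-regular graphs of level at least $3$. We remove the arithmetic conditions and determine the largest possible level. For all $m\ge3$ and $s\ge2$, and all but finitely many primitive strongly regular graphs $\Gamma$ with smallest eigenvalue $-m$, the largest level of a co-edge-regular graph cospectral with the $s$-clique extension of $\Gamma$ is exactly $m+1$, and every level from $5$ to $m+1$ occurs. Unlike the earlier constructions, ours needs no projective plane of order $m-1$. For Latin Square graphs it works as soon as the order exceeds a fixed polynomial in $m$.
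\end{abstract}

\section{Introduction}
Our terminology is explained in Section 2 and otherwise follows \cite{BvM}.

The strongly regular graphs with a given smallest eigenvalue are described by a theorem of Neumaier.

\begin{thm}[{cf. \cite[Theorem 5.1]{N}}]\label{neu}
For each integer $m\ge2$, all but finitely many primitive strongly regular graphs with smallest eigenvalue $-m$ are Latin Square graphs $LS_m(n)$ or Steiner graphs $S_m(n)$.
\end{thm}

For $s\ge 2$, the $s$-clique extension of such a graph is co-edge-regular and has four distinct eigenvalues. This paper concerns the other co-edge-regular graphs with the same spectrum. For $m=2$ there are none once $n$ is large in terms of $s$, by results of Hayat, Koolen and Riaz \cite{HKR} and of Tan, Koolen and Xia \cite{TKX}.

The \emph{level} of a co-edge-regular graph is the number of distinct values of $\lambda(x,y)$, the number of common neighbours of adjacent vertices $x$ and $y$. The clique extensions above have level $2$. Ge and Koolen found cospectral graphs of higher level.

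\begin{thm}[{cf. \cite{GK}}]\label{gk}
If a prime power $q$ divides $s$, then for infinitely many $n$ the $s$-clique extension of $LS_{q+1}(qn)$ is cospectral with a co-edge-regular graph of level at least $3$.
\end{thm}

Their graphs have level $3$ or $4$. Van Dam, Ge and Koolen later obtained unbounded levels, and also treated Steiner graphs.

\begin{thm}[{cf. \cite{DGK}}]\label{dgk}
Let $q\ge2$ be the order of a projective plane. For all sufficiently large admissible $n$, the $2$-clique extensions of $LS_{q+1}(n)$ and of $S_{q+1}(n)$ are cospectral with co-edge-regular graphs of level at least $q+2$.
\end{thm}

In both theorems $m-1$ is the order of a plane. So they are known to apply only when $m-1$ is a prime power, and they cannot apply to $m=7$, for instance. Our main result covers every $m\ge3$ and every $s\ge2$, and prescribes the level.

\begin{thm}\label{main}
There are an absolute constant $C$ and a function $n_0$ with the following property. Let $m\ge3$, $s\ge2$ and $t$ be integers with $\min\{5,m+1\}\le t\le m+1$. Let $\Gamma$ be
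\begin{enumerate}
\item a Latin Square graph $LS_m(n)$ with $n\ge Cm^{30}$, or
\item a Steiner graph $S_m(n)$ with $n\ge n_0(m)$.
\end{enumerate}
Then the $s$-clique extension of $\Gamma$ is cospectral with a co-edge-regular graph of level exactly $t$, which is not an $s'$-clique extension of any graph for any $s'\ge2$.
\end{thm}

The bounds on $n$ do not depend on $s$. The next result shows that the level $m+1$ is best possible, and that level $3$ cannot be added to Theorem \ref{main}.

\begin{thm}\label{upper}
There are an absolute constant $C'$ and a function $s_0$ with the following property. Let $m\ge3$ and $s\ge2$, and let $\Gamma$ be a graph $LS_m(n)$ or $S_m(n)$ with valency at least $C'sm^{10}$. Let $G$ be a co-edge-regular graph cospectral with the $s$-clique extension of $\Gamma$. Then $G$ has level at most $m+1$. If $s\ge s_0(m)$, then $G$ does not have level $3$.
\end{thm}

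Combining these with Theorem \ref{neu}, and with Proposition \ref{singer} for the last statement, we obtain the following.

\begin{cor}\label{cor}
Fix $m\ge3$ and $s\ge2$. Let $\Lambda(\Gamma)$ be the set of levels of the co-edge-regular graphs cospectral with the $s$-clique extension of $\Gamma$. For all but finitely many primitive strongly regular graphs $\Gamma$ with smallest eigenvalue $-m$,
\[
\max\Lambda(\Gamma)=m+1\qquad\text{and}\qquad \Lambda(\Gamma)\supseteq\{2,\dots,m+1\}\setminus\{3,4\}.
\]
If in addition $\Gamma$ is a Steiner graph, $m-1$ is a prime power and $s\ge s_0(m)$, then $\Lambda(\Gamma)=\{2,\dots,m+1\}\setminus\{3\}$.
\end{cor}

Level $1$ never occurs, as such a graph is strongly regular. We do not decide in general whether level $4$ occurs, nor whether level $3$ occurs for small $s$.

As in \cite{DGK}, we apply several Wang--Qiu--Hu switchings \cite{WQH} to one layer of a clique extension. The main new ingredient is a family of partial linear spaces that replace the plane and exist for every $m$.

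Section 2 fixes notation and states the results that we quote. In Section 3 we define twists and show that a twist inside a design gives a cospectral graph of known level. In Section 4 we construct and embed twists, which proves Theorem \ref{main}. Section 5 contains the proof of Theorem \ref{upper}.

\section{Definitions and Preliminaries}
From now on $m\ge3$ and $s\ge2$ are integers and $q:=m-1$. We do not assume that $q$ is a prime power. We write $[m]=\{1,\dots,m\}$. All constants implied by $O(\cdot)$ are absolute.

\subsection{Graphs}
Graphs are finite and simple, and $A(G)$ is the adjacency matrix of $G$. The set $N[x]$ consists of $x$ and its neighbours. We write $\chi_X$ for the characteristic vector of a set $X$, and $\one$ and $J$ for the all-ones vector and matrix.

A regular graph is \emph{co-edge-regular} with parameter $\mu$ if every two distinct non-adjacent vertices have $\mu$ common neighbours. A strongly regular graph is \emph{primitive} if both it and its complement are connected. The \emph{$s$-clique extension} of $\Gamma$ is the graph with adjacency matrix $J_s\otimes(A(\Gamma)+I)-I$.

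\subsection{Designs}\label{des}
A \emph{partial linear space} is a finite family of finite sets, called blocks, any two of which share at most one point. A \emph{$2$-$(n,m,1)$-design} has $n$ points and blocks of size $m$, and any two points lie in exactly one block. A \emph{transversal design} $TD(m,n)$ has $m$ disjoint groups of $n$ points; every block has one point in each group, and two points from different groups lie in exactly one block. It is equivalent to $m-2$ mutually orthogonal Latin Squares of order $n$.

By a \emph{design} we mean a $TD(m,n)$ or a $2$-$(n,m,1)$-design. Its \emph{block graph} $\Gamma$ has the blocks as vertices, two of them being adjacent if they meet. It is called a \emph{Latin Square graph} $LS_m(n)$ or a \emph{Steiner graph} $S_m(n)$, respectively. We only consider designs for which $\Gamma$ is not complete.

Let $v$ be the number of blocks and $K$ the number of blocks through a point. Put $\alpha=m-1$ for a transversal design and $\alpha=m$ for a $2$-design, and put $\rho=K-\alpha$. Then $\Gamma$ is strongly regular with valency $k=m(K-1)$, with $\mu=m\alpha$, and with eigenvalues $k$, $\rho-1$ and $-m$; see \cite{BvM}. Its spectrum depends only on $m$, $n$ and the kind of design.

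Let $H$ be the block-point incidence matrix and let $B_0=A(\Gamma)+I=HH^\top-qI$. Then $(B_0-\rho I)(B_0+qI)=m\alpha J$. Expanding this identity, and applying it to $\one$, we get
\begin{equation}\label{srg}
B_0^2=\rho HH^\top-qB_0+m\alpha J,\qquad k+1-\rho=\frac{\alpha v}{K}.
\end{equation}
In particular $v=K(1+q(K-1)/\alpha)\ge K^2/2$.

\subsection{Existence theorems}
We use a special case of Ryser's theorem and two asymptotic results.

\begin{thm}[{cf. \cite{R}}]\label{ryser}
If $2r\le q$, then every $r\times r$ array on $q$ symbols with no repetition in a row or column extends to a Latin Square of order $q$ on these symbols.
\end{thm}

\begin{thm}[{cf. \cite{Beth}}]\label{beth}
For every sufficiently large $n$ there are at least $n^{1/14.8}$ mutually orthogonal Latin Squares of order $n$. Hence there is an absolute integer constant $C_0$ such that a $TD(m+1,n)$ exists whenever $n\ge C_0m^{15}$.
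\end{thm}

\begin{thm}[{cf. \cite{BKLO}}]\label{bklo}
For each $m$ there is $\delta>0$ such that the following holds for all sufficiently large $n$. If a graph on $n$ vertices has minimum degree at least $(1-\delta)n$, all degrees divisible by $m-1$, and number of edges divisible by $\binom m2$, then its edges can be partitioned into cliques of order $m$.
\end{thm}

\section{Twisting a clique extension}
In this section we isolate the property of a plane that is needed for switching.

\begin{de}
A \emph{twist of order $r$} is a partial linear space $\T$ with blocks of size $r+1$, together with an involution $\sigma$ of its points, such that for every transposition $(a\ b)$ of $\sigma$:
\begin{enumerate}
\item exactly $r$ blocks contain $a$ but not $b$, and exactly $r$ blocks contain $b$ but not $a$;
\item each block of the first kind meets each block of the second kind.
\end{enumerate}
The \emph{type} of a twist of order $q$ is the set
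\[
S(\T)=\{1,m\}\cup\{|x\cap\sigma(y)| : x,y\in\T,\ x\cap y\ne\emptyset\},
\]
where $x=y$ is allowed.
\end{de}

Note that $\sigma$ need not map blocks to blocks. A disjoint union of twists of order $q$ is a twist, and its type is the union of their types.

The matrix $Q$ in the next proof is a product of Wang--Qiu--Hu switching matrices. Such switchings were applied to two points of a subdesign by Ihringer and Munemasa \cite{IM}, and to one layer of a clique extension in \cite{AG,DGK}.

\begin{thm}\label{switch}
Suppose that a proper subset $\T$ of the blocks of a design forms a twist of order $q$, and let $\Gamma$ be the block graph of the design. Then the $s$-clique extension of $\Gamma$ is cospectral with a co-edge-regular graph $G$ of level $|S(\T)|$. If $2\in S(\T)$, then $G$ is not an $s'$-clique extension of any graph for any $s'\ge2$.
\end{thm}
\begin{proof}
Let $(a_i\ b_i)$ be the transpositions of $\sigma$ and put $d_i=\chi_{\{a_i\}}-\chi_{\{b_i\}}$. Let $u_i$ be obtained from $Hd_i$ by replacing the entries outside $\T$ by $0$. So $u_i$ has $q$ entries $1$ and $q$ entries $-1$, and its support is a clique of $\Gamma$. Deleting $a_i$ and $b_i$ from these $2q$ blocks leaves two families of $q$ disjoint $q$-sets, and each set of one family meets each set of the other. The two families therefore have the same union. Hence
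\[
H^\top u_i=qd_i\qquad\text{and}\qquad u_i^\top u_j=u_i^\top Hd_j=2q\delta_{ij}.
\]
It follows that $Q:=I-\frac1q\sum_iu_iu_i^\top$ is symmetric, $Q^2=I$ and $Q\one=\one$.

Put $x^*=\sigma(x)$ for $x\in\T$ and $x^*=x$ for all other blocks. Then $QH=H-\sum_iu_id_i^\top$ is the incidence matrix of the sets $x^*$. As $(QH)^\top QH=H^\top H$, we have $|x^*\cap y^*|\le1$ for $x\ne y$. So $QB_0Q=(QH)(QH)^\top-qI$ is a $(0,1)$-matrix with unit diagonal.

The vector $B_0u_i=q(Hd_i-u_i)$ vanishes on $\T$. Hence row $x$ of $B_0Q$ equals row $x$ of $B_0$ if $x\in\T$. If $x\notin\T$, it equals row $x$ of $QB_0Q$. Thus $B_0Q$ is also a $(0,1)$-matrix with unit diagonal. Moreover,
\begin{equation}\label{mixed}
|x\cap y^*|=(HH^\top Q)_{xy}=(B_0Q)_{xy}+qQ_{xy}.
\end{equation}
If $Q_{xy}\neq0$, then $x=y$ or both blocks lie in the support of some $u_i$, and in either case $(B_0Q)_{xy}=1$. So $(B_0Q)_{xy}=0$ implies $x\cap y^*=\emptyset$.

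Let $R=(I\ \cdots\ I\ \ Q)$, with $s-1$ identity matrices, and let $B=R^\top B_0R$. By the above, $B=A(G)+I$ for a graph $G$ whose vertices are the pairs $(x,i)$, with $x$ a block and $i\in[s]$. The matrix $B$ is the conjugate of $J_s\otimes B_0$ by $\operatorname{diag}(I,\dots,I,Q)$. So $G$ is cospectral with the $s$-clique extension of $\Gamma$.

Give the vertex $w=(x,i)$ the label $\ell(w)=x$ if $i<s$, and $\ell(w)=x^*$ if $i=s$. Then $R^\top H$ is the incidence matrix of the labels. Since $RR^\top=sI$, we have $B^2=sR^\top B_0^2R$, and \eqref{srg} gives
\begin{equation}\label{count}
|N[w]\cap N[w']|=s\bigl(\rho\,|\ell(w)\cap\ell(w')|-qB_{ww'}+m\alpha\bigr).
\end{equation}
Distinct non-adjacent vertices have disjoint labels. Hence $G$ is co-edge-regular with parameter $sm\alpha$, and its level is the number of values of $|\ell(w)\cap\ell(w')|$ on edges.

For $x,y\in\T$ and $i<s$, the vertices $(x,i)$ and $(y,s)$ are adjacent exactly when $x\cap y\ne\emptyset$, and then give the value $|x\cap\sigma(y)|$. Every other edge gives $1$ or $m$; for edges with exactly one end in layer $s$ this follows from \eqref{mixed}. The value $1$ occurs inside a layer, and $m$ occurs on the edge joining $(x,1)$ and $(x,s)$ for $x\notin\T$. So the set of values is $S(\T)$.

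Finally, suppose that $|x\cap\sigma(y)|=2$ for some $x,y\in\T$. Then $y^*$ is not a block of the design, so $(y,s)$ is the only vertex with this label. By \eqref{count}, no other vertex has the same closed neighbourhood. This proves the last statement.
\end{proof}

\section{A construction of twists}
A \emph{colouring} of a partial linear space is a map from its points to $[m]$ that is injective on every block. A twist is \emph{coloured} if it has a colouring in which $a$ and $\sigma(a)$ always have the same colour. In that case no block contains both points of a transposition. We write $\nu(x)$ for the number of points of the block $x$ that are moved by $\sigma$.

\subsection{Raising the order}
\begin{lem}\label{raise}
Let $(\T_0,\sigma)$ be a coloured twist of order $r$, where $1\le r\le q/2$. Then there is a coloured twist $\T$ of order $q$ with
\[
S(\T)=\{0,1,2,m-1,m\}\cup\{m-\nu(x):x\in\T_0\}\cup\{|x\cap\sigma(y)|:x,y\in\T_0,\ |x\cap y|=1\}.
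\]
It has one block for each block of $\T_0$, and $q-r$ further blocks for each point moved by $\sigma$.
\end{lem}
\begin{proof}
Enlarge each block of $\T_0$ by one \emph{added point} of each colour that it misses, using different points for different blocks. We call the enlarged blocks \emph{old}. All points created in this proof are fixed by $\sigma$.

Let $(a\ b)$ be a transposition of $\sigma$, of colour $\gamma$. Let $x_1,\dots,x_r$ and $y_1,\dots,y_r$ be the blocks of $\T_0$ through $a$ and through $b$. The $r^2$ points $x_i\cap y_j$ are distinct, and they are all the points of these blocks other than $a$ and $b$. By Theorem \ref{ryser}, the array of their colours extends to a Latin Square $L$ of order $q$ on $[m]\setminus\{\gamma\}$. In cell $(i,j)$ we place the following point of colour $L(i,j)$:
\begin{itemize}
\item the point $x_i\cap y_j$, if $i,j\le r$;
\item the added point of $x_i$ with this colour, if $i\le r<j$;
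\item the added point of $y_j$ with this colour, if $j\le r<i$;
\item a point not used elsewhere, if $i,j>r$.
\end{itemize}
These $q^2$ points are distinct. Each row together with $a$, and each column together with $b$, is a set with one point of each colour. The first $r$ rows and columns give old blocks, and we take the other $2(q-r)$ sets as \emph{new} blocks. Doing this for every transposition yields $\T$.

A new block contains exactly one point $c$ of $\T_0$, and this point is moved. It contains exactly one added point of each old block through $\sigma(c)$, and no other added point. No old block contains both $c$ and $\sigma(c)$, so a new block meets an old block at most once. Two new blocks from the same array also meet at most once. Now take new blocks through $c$ and $c'$ from different arrays. A common point must be an added point of an old block containing both $\sigma(c)$ and $\sigma(c')$. There is at most one such block, and hence at most one common point. So $\T$ is a partial linear space, and the arrays show that it is a coloured twist of order $q$.

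It remains to find the type. Every block $x$ of $\T$ satisfies $|x\cap\sigma(x)|=m-\nu(x)$, which is $m-1$ if $x$ is new. For distinct old blocks, $|x\cap\sigma(y)|$ is the same as in $\T_0$. If $y$ is new and $x\ne y$, then
\[
|y\cap\sigma(x)|=|x\cap\sigma(y)|\le|x\cap y|+1\le2.
\]
Let $c$ be the moved point of $y$. The value $0$ occurs when $c\in x$, and the value $2$ occurs when $x$ is a new block through $\sigma(c)$.
\end{proof}

\subsection{Twists of prescribed type}
\begin{lem}\label{cores}
Each of the following sets is the type of a coloured twist of order $q$ with $O(m^2)$ blocks:
\begin{enumerate}
\item $S_1=\{0,1,2,m-1,m\}$;
\item $S_r=S_1\cup\{3,\,r+1,\,m-r,\,m-2\}$, for $2\le r\le q/2$;
\item $S_*=S_1\cup\{m-3\}$, if $m\ge5$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $1\le r\le q/2$. As points take a symbol $\infty$, symbols $a_i,b_i$ for $i\in\mathbb Z_r$, and the directed cycles of length $2$ or $3$ in the complete directed graph on $\mathbb Z_r$. As blocks take
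\[
x=\{\infty\}\cup\{a_i:i\in\mathbb Z_r\},\qquad y=\{\infty\}\cup\{b_i:i\in\mathbb Z_r\},
\]
\[
z_{ij}=\{a_i,b_j\}\cup\{\text{cycles containing the arc }(i,j)\}\qquad(i\ne j).
\]
All blocks have size $r+1$. Two arcs lie in at most one of the cycles, and in none if they have the same tail or the same head. So this is a partial linear space.

Let $\sigma=\prod_i(a_i\ b_i)$. The $r$ blocks through $a_i$ are $x$ and the $z_{ij}$, and the $r$ blocks through $b_i$ are $y$ and the $z_{hi}$. We have $\infty\in x\cap y$, $a_h\in x\cap z_{hi}$ and $b_j\in z_{ij}\cap y$. The arcs $(h,i)$ and $(i,j)$ lie on a cycle of length $2$ or $3$, so $z_{ij}$ meets $z_{hi}$. Thus we have a twist of order $r$.

Use one colour for each pair $\{a_i,b_i\}$, and one colour for $\infty$ and all $2$-cycles. Use $r$ further colours for the $3$-cycles, according to the sum of their vertices in $\mathbb Z_r$. This is a colouring with at most $2r+1\le m$ colours.

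We have $\nu(x)=\nu(y)=r$ and $\nu(z_{ij})=2$. Also $|x\cap\sigma(y)|=r+1$ and $|z_{ij}\cap\sigma(z_{ji})|=3$. As $\nu(z_{ij})=2$, no pair of distinct blocks involving some $z_{ij}$ gives a value above $3$. Now Lemma \ref{raise} gives (i) and (ii).

For (iii), take the blocks $\{a_1,a_2,a_3\}$, $\{a_1,b_2,b_3\}$, $\{b_1,a_2,b_3\}$ and $\{b_1,b_2,a_3\}$. Let $\sigma=\prod_i(a_i\ b_i)$ and give $a_i,b_i$ the colour $i$. This is a coloured twist of order $2$ in which $\nu(x)=3$ and $|x\cap\sigma(y)|=2$ for all distinct blocks $x,y$. Apply Lemma \ref{raise} again.
\end{proof}

\begin{pro}\label{types}
If $\min\{5,m+1\}\le t\le m+1$, then there is a coloured twist $\T$ of order $q$ with $O(m^3)$ blocks such that $|S(\T)|=t$ and $2\in S(\T)$.
\end{pro}
\begin{proof}
We take disjoint unions of the twists of Lemma \ref{cores}. For $1\le h\le q/2$,
\[
S_1\cup\dots\cup S_h=\{0,\dots,h+1\}\cup\{m-h,\dots,m\}.
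\]
For $h=\lfloor q/2\rfloor$ this is $\{0,\dots,m\}$, which settles $t=m+1$. If $2h+2\le m$, the two intervals are disjoint and the union has $2h+3$ elements. This settles all odd $t$ with $5\le t\le m$. If moreover $h\ge3$, then replacing $S_3$ by $S_*$ removes exactly the element $4$, leaving $2h+2$ elements. This settles all even $t$ with $8\le t\le m$. For $t=6\le m$ we use $S_*$.
\end{proof}

\subsection{Embedding twists in designs}
Partial transversal designs can be embedded in finite ones \cite{L}, and in fact in ones of every sufficiently large order \cite{BKLOT}. We need a bound that is polynomial in $m$. The last step of the next proof is the construction of Bose, Shrikhande and Parker \cite{BSP}.

\begin{lem}\label{td}
Let $\T$ be a partial linear space with $\beta$ blocks of size $m$ and a colouring $c$. Put $d=C_0m^{15}+2m^2\beta$. For every $n\ge100d^2$, some $TD(m,n)$ contains a copy of $\T$.
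\end{lem}
\begin{proof}
Choose primes $p_0$ and $p$ with $m\le p_0\le2m$ and $\sqrt{2n}\le p\le2\sqrt{2n}$. Then $p\ge14d$. Enlarge each block $x$ to a set $\hat x$ of size $p_0$, using different new points for different blocks. The union $U$ of these sets has at most $d$ points. Identify $U$ with a subset of a non-degenerate conic in $PG(2,p)$.

Let $\mathcal S$ be the set of lines that join two points of the same set $\hat x$, so that $|\mathcal S|\le2m^2\beta$. Let $F$ be the set of points outside $U$ on these lines. Choose $2d$ lines with no three concurrent, and let $W$ be their union. Every line of the plane has at least $d$ points in $W$. We have
\[
|U\cup W|\le3dp\le n\le p^2/2\le p^2+p+1-|F|.
\]
So there is a set $Y$ of exactly $n$ points that contains $(U\cup W)\setminus F$ and avoids $F$.

A line of $\mathcal S$ meets $Y$ only in its two points of $U$. Any other line has at least $d-|\mathcal S|\ge C_0m^{15}$ points in $Y$. Let $\mathcal X$ consist of the sets $\hat x$ and the intersections of $Y$ with the lines not in $\mathcal S$. Then any two points of $Y$ lie in exactly one member of $\mathcal X$.

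For each $X\in\mathcal X$ there is a $TD(m+1,|X|)$, by Theorem \ref{beth} or because $p_0\ge m$ is prime. The blocks through one point of its last group partition the other groups. So, after deleting the last group and relabelling, we get a $TD(m,|X|)$ on $X\times[m]$ in which all the sets $\{y\}\times[m]$ are blocks. Each of its other blocks has $m$ distinct first coordinates. If $X=\hat x$, we may therefore permute $X$ so that $\{(y,c(y)):y\in x\}$ is a block.

The union of the block sets of all these designs is a $TD(m,n)$ on $Y\times[m]$. The map $y\mapsto(y,c(y))$ embeds $\T$ in it.
\end{proof}

\begin{lem}\label{st}
Let $\T$ be a partial linear space with blocks of size $m$. If $n$ is sufficiently large and a $2$-$(n,m,1)$-design exists, then some $2$-$(n,m,1)$-design contains a copy of $\T$.
\end{lem}
\begin{proof}
The complete graph on $n$ vertices satisfies the divisibility conditions of Theorem \ref{bklo}. Deleting the edges covered by a copy of $\T$ preserves these conditions and lowers each degree by a bounded amount. Now apply that theorem.
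\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the twist $\T$ of Proposition \ref{types}, which depends only on $m$ and $t$. As $\beta=O(m^3)$, we have $100d^2=O(m^{30})$ in Lemma \ref{td}. By Lemmas \ref{td} and \ref{st}, for suitable $C$ and $n_0$ the twist is a proper subset of the blocks of a design whose block graph is cospectral with $\Gamma$. Cospectral graphs of this kind have cospectral $s$-clique extensions, so Theorem \ref{switch} completes the proof.
\end{proof}

For $m=3$, the twist of type $S_1$ is a Latin Square of order $2$. By Theorem \ref{ryser}, the conclusion of Theorem \ref{main} therefore holds for $LS_3(n)$ for every $n\ge4$.

When $q$ is a prime power, level $4$ also occurs for Steiner graphs.

\begin{pro}\label{singer}
If $q$ is a prime power and $n$ is sufficiently large in terms of $m$, then the $s$-clique extension of $S_m(n)$ is cospectral with a co-edge-regular graph of level $4$.
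\end{pro}
\begin{proof}
By Singer's theorem \cite{S}, there is an $m$-set $D\subset\mathbb Z_{q^2+q+1}$ such that each non-zero residue is a difference of two elements of $D$ in exactly one way. The translates of $D$ form a projective plane. With $\sigma(g)=-g$ they therefore form a twist of order $q$.

The number $|(D+g)\cap\sigma(D+h)|$ counts the ordered pairs in $D$ with sum $-g-h$. A sum of two elements of $D$ determines them up to order, and there are only $\binom{m+1}2<q^2+q+1$ such sums. So the type is $\{0,1,2,m\}$. Apply Lemma \ref{st} and Theorem \ref{switch}.
\end{proof}

\section{Restrictions on the level}
In this section $\Gamma$ and $G$ are as in Theorem \ref{upper}, and $v,k,K,\alpha,\rho$ are as in Subsection \ref{des}. Thus $K\ge C'sm^9$, where $C'$ is large compared with the constants implied by $O(\cdot)$. We will show that a formula like \eqref{count} holds in $G$.

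\subsection{Two matrices}
Let $B=A(G)+I$. Its eigenvalues are $s(k+1)$, $s\rho$, $0$ and $-sq$. We denote the eigenspaces by $\langle\one\rangle$, $V_+$, $V_0$ and $V_-$. Note that $\dim V_0^\perp=v$ and $|N[x]|=s(mK-q)$ for each vertex $x$.

Counting paths of length two shows that the parameter $\mu$ of a non-complete co-edge-regular graph is determined by its order, valency and number of triangles, and hence by its spectrum. So $G$ has parameter $sm\alpha\le sm^2$. Define matrices $M$ and $E$ by
\begin{equation}\label{M}
s\rho M=B^2+sqB-sm\alpha J,\qquad E=M-B.
\end{equation}
The level of $G$ is the number of values that $M$, or equivalently $E$, takes on edges.

\begin{lem}\label{basic}
\begin{enumerate}
\item $M_{xx}=m$ and $E_{xx}=q$. If $B_{xy}=0$, then $M_{xy}=E_{xy}=0$.
\item $M$ is positive semidefinite, and $E/(sq)$ is the orthogonal projection onto $V_0^\perp$. In particular, $\sum_yE_{xy}=sq$ and $\sum_yE_{xy}^2=sq^2$ for every $x$.
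\item A non-empty clique $X$ has at most $sK$ vertices. If equality holds, then $\chi_X\in\langle\one\rangle\oplus V_+$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from $(B^2)_{xy}=|N[x]\cap N[y]|$. By the second identity in \eqref{srg}, $M$ acts on $\langle\one\rangle$, $V_+$, $V_0$, $V_-$ as $smK$, $s(\rho+q)$, $0$, $0$, respectively. This gives (ii). The same identity gives
\[
|X|^2=\chi_X^\top B\chi_X\le s\rho|X|+\frac{k+1-\rho}{v}|X|^2=s\rho|X|+\frac\alpha K|X|^2,
\]
with equality only if $\chi_X\in\langle\one\rangle\oplus V_+$. As $1-\alpha/K=\rho/K$, this is (iii).
\end{proof}

\subsection{Lines}
A \emph{line} is a maximal clique of $G$ with at least $sK/2$ vertices. Let $M'_{xy}$ be the number of lines containing both $x$ and $y$. We find the lines by a variant of the claw argument of Bose \cite{Bose}.

\begin{lem}\label{lines}
Every vertex lies on exactly $m$ lines, and $M_{xy}-M'_{xy}=O(m^4/K)$ for all $x,y$.
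\end{lem}
\begin{proof}
A vertex outside a maximal clique is non-adjacent to some vertex of it, and so has at most $sm^2$ neighbours in it. In particular, two maximal cliques share at most $sm^2$ vertices.

Fix $x$, and put $P_y=N[x]\cap N[y]$ for $y\in N[x]$. By Lemma \ref{basic} we have $|M_{xy}|\le m$, so \eqref{M} gives
\begin{equation}\label{Py}
|P_y|=sKM_{xy}+O(sm^2).
\end{equation}
Call $y\in N[x]$ \emph{good} if $E_{xy}\ge-1/(2m+2)$. As $\sum_yE_{xy}^2=sq^2$, all but $O(sm^4)$ vertices of $N[x]$ are good. If there were $m+1$ pairwise non-adjacent good vertices, their sets $P_y$ would pairwise share at most $sm^2$ vertices. This would give $|N[x]|\ge(m+\frac12)sK-O(sm^4)$, which is false.

Let $y_1,\dots,y_h$ be a largest co-clique of good vertices, so $h\le m$. Let $X_i$ be the set of good vertices that lie in $P_{y_i}$ and in no other $P_{y_j}$. Then $y_i\in X_i$. Also $X_i$ is a clique, since two non-adjacent vertices of $X_i$ could replace $y_i$ in the co-clique. Every good vertex lies in some $P_{y_i}$, so the disjoint sets $X_i$ cover all but $O(sm^4)$ vertices of $N[x]$. As $|X_i|\le sK$, it follows that $h=m$ and
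\begin{equation}\label{def}
\sum_{i=1}^m(sK-|X_i|)=O(sm^4).
\end{equation}

Extend $X_i\cup\{x\}$ to a line $L_i$. These $m$ lines are distinct, because the $y_i$ are pairwise non-adjacent. Any other maximal clique through $x$ has at most $sm^2$ vertices in each $L_i$. It therefore has $O(sm^4)$ vertices and is not a line.

Let $y\in N[x]$. If $y\in L_i$ then $X_i\subseteq P_y$, and otherwise $|X_i\cap P_y|\le sm^2$. By \eqref{def}, $|P_y|=sKM'_{xy}+O(sm^4)$, and comparison with \eqref{Py} gives the estimate. For $y\notin N[x]$ we have $M_{xy}=M'_{xy}=0$.
\end{proof}

\begin{pro}\label{exact}
Every line has exactly $sK$ vertices, and $M=M'$. In particular, the entries of $M$ lie in $\{0,1,\dots,m\}$, and $G$ has level at most $m+1$.
\end{pro}
\begin{proof}
Put $E'=M'-B$ and $D=M-M'=E-E'$. Each row of $D$ has at most $smK$ non-zero entries, all of absolute value at most some $\varepsilon=O(m^4/K)$ with $\varepsilon\le\frac12$. Since $E'$ is integral, $|E'_{xy}|\le2|E_{xy}|$. Therefore
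\begin{equation}\label{sparse}
\sum_y|E'_{xy}|\le\sum_y(E'_{xy})^2\le4sq^2.
\end{equation}
From $E^2=sqE$ we get
\[
(E')^2-sqE'=sqD-E'D-DE'-D^2.
\]
The entries on the right have absolute value at most $sq\varepsilon+8sq^2\varepsilon+smK\varepsilon^2=O(sm^9/K)$, which is less than $1$. The left side is integral, so it vanishes. Thus $E'/(sq)$ is an orthogonal projection. Its rank is $v$, because $E'$ has $sv$ diagonal entries, all equal to $q$.

The matrix $M'=\sum_L\chi_L\chi_L^\top$ is positive semidefinite. For $z\in V_-$ this gives $z^\top E'z\ge-z^\top Bz=sq\,z^\top z$, and hence $E'z=sqz$. Now consider the symmetric matrix
\[
F=\frac\rho qE-B+\frac\alpha KJ.
\]
By \eqref{srg} it vanishes on $\langle\one\rangle\oplus V_+\oplus V_0$. So its columns lie in $V_-$, and $(sqI-E')F=0$.

Fix $x$, and let $X$ be the support of row $x$ of $E'$. Then $x\in X$, and $|X|\le4sq^2$ by \eqref{sparse}. As $4sq^2\cdot smK<sK^2/2\le sv$, some vertex $y$ satisfies $N[y]\cap X=\emptyset$. Column $y$ of $F$ is equal to $\alpha/K$ on $X$. Hence the $(x,y)$-entry of $(sqI-E')F=0$ says that row $x$ of $E'$ has sum $sq$. Consequently
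\[
\sum_{L\ni x}|L|=(M'\one)_x=s(mK-q)+sq=smK.
\]
By Lemma \ref{basic}(iii), every line $L$ has $sK$ vertices and $\chi_L\perp V_0$. So $E'=M'-B$ vanishes on $V_0$. Since $E'/(sq)$ has rank $v$, it is the projection onto $V_0^\perp$. This means that $E'=E$.
\end{proof}

\subsection{Level three}
\begin{lem}\label{two}
Two distinct lines share at most $2s(m-1)/m$ vertices.
\end{lem}
\begin{proof}
There are $mv/K$ lines. The matrix $Z=(|L\cap L'|)$, indexed by the lines, has row sums $smK$ and the same non-zero eigenvalues as $M'=M$. By \eqref{srg}, the matrix $s(\rho+q)I+\frac{s\alpha}mJ-Z$ annihilates $\one$, and so it is positive semidefinite. Its diagonal entries equal $s(q-\alpha+\alpha/m)$. Hence $|L\cap L'|\le s(q-\alpha+2\alpha/m)$ for $L\neq L'$. This bound is $2s(m-1)/m$ if $\alpha=m-1$, and $s$ if $\alpha=m$.
\end{proof}

The next result completes the proof of Theorem \ref{upper}.

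\begin{pro}
If $s$ is sufficiently large in terms of $m$, then $G$ does not have level $3$.
\end{pro}
\begin{proof}
Here $o(1)$ refers to $s\to\infty$ with $m$ fixed, uniformly in $G$. Suppose that $G$ has level $3$. The entries of $E$ lie in $\{-1,0,\dots,q\}$, and $0$ occurs on an edge by \eqref{sparse}. By Lemma \ref{basic}(ii), $\sum_yE_{xy}(q-E_{xy})=0$. So $-1$ occurs if and only if a value in $\{1,\dots,q-1\}$ occurs. The three values on edges are therefore $-1$, $0$ and some $e$ with $1\le e\le q-1$. In particular, two distinct vertices lie on at most $e+1$ common lines.

Fix $x$ and let $Y=\{y:E_{xy}=e\}$. From $\sum_yE_{xy}(E_{xy}+1)=sqm$ and $E\chi_L=sq\chi_L$ we get
\begin{equation}\label{Y}
|Y|=\frac{(s-1)qm}{e(e+1)},\qquad |Y\cap L|=\frac{(s-1)q}{e}\quad\text{for each line }L\ni x.
\end{equation}
For a set $\kappa$ of $e+1$ lines through $x$, let $Y_\kappa$ consist of the vertices of $Y$ on all these lines. This partitions $Y$ into at most $2^m$ parts. Two vertices of $Y_\kappa$ share no line outside $\kappa$, so a line not through $x$ contains at most one vertex of each part. If $y$ and $y'$ lie in different parts and $E_{yy'}>0$, then they share a line not through $x$. So for given $y$, each other part contains at most $m$ such vertices $y'$.

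Call $\kappa$ \emph{heavy} if $|Y_\kappa|\ge\sqrt s$. Let $h$ be the number of heavy sets, and let $f=\sum_{\kappa\text{ heavy}}\chi_{Y_\kappa}/|Y_\kappa|$. Then $(Ef)_x=he$, and the previous paragraph gives $f^\top Ef\le he+o(1)$. Since $E$ is positive semidefinite,
\[
(he)^2\le E_{xx}\,f^\top Ef\le q\,(he+o(1)).
\]
As $he$ is an integer, $he\le q$ for large $s$.

The parts that are not heavy contain at most $2^m\sqrt s$ vertices in total. By \eqref{Y}, each of the $m$ lines through $x$ belongs to a heavy set. As $e+1<m$, this forces $h\ge2$, and hence $e+1\le(m+1)/2$. The largest part thus has at least
\[
(1-o(1))\frac{|Y|}h\ge(1-o(1))\frac{sm}{e+1}\ge(1-o(1))\frac{2sm}{m+1}
\]
vertices. It is contained in two distinct lines. Since $m/(m+1)>(m-1)/m$, this contradicts Lemma \ref{two} for large $s$.
\end{proof}

The following questions remain open.
\begin{problem}
\begin{enumerate}
\item Is there a twist of type $\{0,1,2,m\}$ for every $m\ge3$? This would remove the prime power condition from Corollary \ref{cor}.
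\item For which pairs $(s,m)$ does level $3$ occur for infinitely many $\Gamma$?
\item Can the bound on the valency in Theorem \ref{upper} be made independent of $s$?
\end{enumerate}
\end{problem}

\end{document}
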